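\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
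\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Possible Densities of Picard Rank Jumps for K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary K3 surface over an arbitrary global field, we compute the density of the places where the geometric Picard rank rises by a given amount. We assume nothing about ordinarity, complex multiplication or the characteristic. At most one positive jump has positive density. Over global function fields we determine exactly which distributions occur. In particular, the possible densities of the jumping places are the multiples of $1/8$ in $[0,1]$, together with $2/3$ and $4/5$.
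\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a K3 surface of geometric Picard rank $\rho$ over a global field $K$. The \emph{jump} at a place $v$ of good reduction is the integer $\rho(\overline X_v)-\rho\geq0$. Huang \cite[Theorem 1.1]{Hu} expresses the density of the places with a given jump in terms of the Galois representation of $X$. That theorem applies when $K$ is a number field, and when $K$ is a function field of odd characteristic and $X$ is ordinary without CM. We remove these hypotheses, show that very few distributions are possible, and prove that in positive characteristic all of them occur. Densities are Dirichlet densities.

\subsection{The density of Picard rank jumps}

\begin{theorem}\label{thm.main}
Let $X$ be any K3 surface over any global field $K$. Either the jump is $0$ with density $1$, or there are an integer $c>0$ and a rational number $\delta>0$ such that the jump is $c$ with density $\delta$ and $0$ with density $1-\delta$. In the second case one of the following holds.
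\begin{enumerate}
\item $\delta=1$, and either $22-\rho=cn$ with $n\geq3$ odd, or $\operatorname{char}K>0$ and $(\rho,c)$ is $(14,2)$ or $(6,4)$.
\item $\delta<1$, $c$ is an even divisor of $22-\rho$, and the denominator of $\delta$ is a power of $2$ dividing $c$. If $\operatorname{char}K>0$, then $2c\leq22-\rho$.
\item $\operatorname{char}K>0$ and $(\rho,c,\delta)$ is $(10,6,2/3)$ or $(2,10,4/5)$.
\end{enumerate}
The numbers $c$ and $\delta$ are given explicitly in terms of the Galois action by Theorem \ref{thm.formula}.
\end{theorem}

\begin{theorem}\label{thm.sharp}
\leavevmode
\begin{enumerate}
\item For each $p\geq5$, every pair $(\rho,c)$ with $\rho\geq1$ allowed by Theorem \ref{thm.main}(1) occurs, with $\delta=1$, over a global field of characteristic $p$.
\item The pairs $(c,\delta)$ with $0<\delta<1$ that occur over global function fields are exactly the following fifteen.
\[
\renewcommand{\arraystretch}{1.4}
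\begin{array}{c|c|c|c|c|c}
c&2&4&6&8&10\\ \hline
\delta&\frac12&\frac14,\ \frac12,\ \frac34&\frac12,\ \frac23&\frac18,\ \frac28,\ \dots,\ \frac78&\frac12,\ \frac45
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{rem}
An ordinary K3 surface over a function field has $\delta\in\{1/2,1\}$ (Remark \ref{rem.ord}). So ten of the fifteen pairs arise in positive characteristic only from surfaces excluded in \cite{Hu}. Case (3) has simple equations. Let $\mathsf T_m$ be the Chebyshev polynomial, and let $p\geq5$ with $p\not\equiv0,\pm1\bmod11$. Then
\[y^2=(1-s^2)^{(p+1)/2}\,\mathsf T_3(x)+s^{p+1}\,\mathsf T_{11}(z)+1\]
defines a K3 surface over $\F_p(s)$ with $\rho=2$, whose reductions have rank $12$ with density $4/5$.
\end{rem}

\subsection{Previous works}
Charles \cite{Cha} found the generic jump over a sufficiently large number field. Costa, Elsenhans and Jahnel \cite{CEJ,EJ} studied jumps caused by the component group of the monodromy group, and Huang \cite{Hu}, building on ideas of Sawin, computed all of them. These results rest on the description of the neutral component by Zarhin and Tankeev \cite{Za83,Tan}, or on Jiang's analogue for ordinary families \cite{Ji}. The pairs $(14,2)$ and $(6,4)$ show that even the numerical content of Charles's theorem fails for non-ordinary surfaces.

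For non-ordinary families, Jiang, Shankar and Yang \cite{JSY} prove that there are infinitely many jumps under hypotheses that include large monodromy. B\"ultel \cite{Bu} showed that abelian varieties in characteristic $p$ can have monodromy groups that are impossible in characteristic $0$. Broe and Jiang \cite{BJ} use the Frobenius structure on the crystalline monodromy group to exclude such groups for abelian fourfolds. Lemma \ref{lemma.slopes}(c) is a constraint of the same kind.

\subsection{Proof strategies}
The characteristic polynomial of Frobenius of a K3 surface has at most one non-cyclotomic irreducible factor (compare \cite{Tae}). Applied to one of Serre's Frobenius tori, this forces all nonzero weights of the monodromy representation to have the same length. Integrality of Newton polygons then leaves a short list of neutral components. The component group commutes with the Galois action on coefficients. It therefore permutes certain representations freely, and this leaves only one positive jump.

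Some of the examples for Theorem \ref{thm.sharp} come from the Dickson polynomial construction of van Geemen and Sch\"utt \cite{vGS}. We show that the cohomology of these families is a sum of exterior products, and restrict it to the graph of Frobenius. For the other examples we deform a supersingular K3 surface so that its $F$-isocrystal has a prescribed structure group and prescribed symmetries.

\subsection{Organization of the paper}
\S\ref{sec.prelim} collects known results. In \S\ref{sec.density} we prove Theorem \ref{thm.main} and give the explicit examples. \S\ref{sec.construct} contains the deformation argument, and \S\ref{sec.sharp} completes the proof of Theorem \ref{thm.sharp}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Monodromy groups}\label{subsec.mon}
Fix a prime $\ell\neq\operatorname{char}K$. Let $V\subset H^2(\overline X,\overline\Q_\ell(1))$ be the orthogonal complement of $\NS(\overline X)$, so that $\dim V=22-\rho\leq21$. We may assume $V\neq0$. Let $G\subset\Or(V)$ be the Zariski closure of the Galois image, $\fg$ its Lie algebra, and $\pi_0=G/G^\circ$.

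The Tate conjecture holds for K3 surfaces over finitely generated fields, and their Galois representations are semisimple by the Kuga--Satake construction \cite{MP,KMP,IIK}. Hence $G^\circ$ is reductive, $V^{G^\circ}=0$, and the jump at $v$ is the number of eigenvalues of $\Frob_v$ on $V$ that are roots of unity.

A K3 surface over an infinite finitely generated field of characteristic $p$ has a specialization over a global function field with the same $\ell$-adic Galois image. This follows from Hilbert irreducibility and the Frattini argument of \cite[\S10.6]{SeMW}. So it suffices to construct examples over finitely generated fields.

Put $\Gamma=\Gal(\overline\Q/\Q)$. We now recall an action of $\Gamma$ on the irreducible representations of $G^\circ$. It is by outer automorphisms, fixes $V$, and \emph{commutes with the action of $\pi_0$}.

\subsection{Number fields}\label{subsec.nf}
The endomorphism algebra $F$ of the transcendental Hodge structure is a totally real or CM field, and $G^\circ$ is the base change of the Hodge group \cite{Za83,Tan}. If $F$ is totally real of degree $d$, then $G^\circ=\SO_n^d$ with $n\geq3$, and each factor acts by $\std$. If $F$ is CM of degree $2d$, then $G^\circ=\GL_n^d$, and each factor acts by $\std\oplus\std^\vee$. The $\Q$-structure gives the action of $\Gamma$, which is transitive on the $d$ factors.

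The constituents of $V^{\otimes m}$ correspond to the geometric points of the centre of its algebra of Hodge endomorphisms. These endomorphisms are absolute Hodge classes \cite{De82}, so $\pi_0$ acts on the centre by $\Q$-algebra automorphisms. Hence the two actions commute.

\subsection{Function fields}\label{subsec.ff}
Let $\operatorname{char}K=p$, and embed $\overline\Q$ in $\overline\Q_\ell$ and $\overline\Q_p$. Let $K'/K$ be a finite Galois extension over which $G$ is connected and $\NS(\overline X)$ is defined. Spread $X$ out over a smooth curve with function field $K'$.

An irreducible representation of $G^\circ$ is an irreducible lisse sheaf on this curve with algebraic Frobenius eigenvalues. By Lafforgue \cite{Laf}, the $\Gamma$-conjugates of its Frobenius polynomials again belong to irreducible lisse sheaves. By Abe \cite{Abe}, there is a unique irreducible overconvergent $F$-isocrystal with $\overline\Q_p$-coefficients having the same polynomials, its \emph{companion}. As $V$ has rational polynomials, $\Gamma$ acts on the Grothendieck semiring of $G^\circ$. The group $\pi_0$ acts by pullback along automorphisms of the curve, so the two actions commute. Every isomorphism between the Grothendieck semirings of connected reductive groups comes from an isomorphism of the groups \cite{KLV}. Thus $\Gamma$ acts by outer automorphisms.

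Let $\mathcal C$ be the $\Q_p$-linear category of overconvergent $F$-isocrystals for the absolute Frobenius. Relative crystalline cohomology is overconvergent \cite{Laz}. Let $\cV\in\mathcal C$ be the semisimplification of the transcendental part of $H^2_{\mathrm{cris}}(1)$, so that $\cV\otimes\overline\Q_p$ is the companion of $V$. Its monodromy group is connected \cite{DA}, and \cite{KLV} identifies it with $G^\circ$ compatibly with companions. The Lie algebra of the fundamental group of a Tannakian category is an object of that category \cite[\S8]{De90}. Therefore \emph{the companion of $\fg$ descends to $\mathcal C$}.

Finally, by Serre's theorem on Frobenius tori \cite[\S5]{Chi}, \cite[\S4]{DA}, there are infinitely many places $v$ of $K'$ such that $\Frob_v$ generates a Zariski dense subgroup of a maximal torus of $G^\circ$.

\section{Density of Picard Rank Jumps}\label{sec.density}

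Let $b\in\pi_0$. Choose $g\in b$ normalizing a Borel subgroup of $G^\circ$ and a maximal torus $T$ in it, and let $\theta$ be the induced automorphism of $T$. Define $J(b)$ to be the number of weights of $V$, with multiplicity, whose $\theta$-orbit has sum zero. The following is a form of \cite[Proposition 3.1]{Hu}.

\begin{proposition}\label{prop.cheb}
The jump at $v$ is at least $J(\Frob_v)$, with equality outside a set of density $0$. Thus the jump equals $c$ with density $\#\{b:J(b)=c\}/\#\pi_0$.
\end{proposition}

\begin{proof}
Let $S=(T^\theta)^\circ$, so that $J(b)=\dim V^S$. By Steinberg's theorem a semisimple element of $b$ normalizes a Borel pair, so it is conjugate into $gT$. Since $T=S\cdot(1-\theta)T$, it is conjugate into $gS$. A power of $g$ lies in $S$, so all eigenvalues of $gs$ on $V^S$ are roots of unity. This gives the inequality.

Only finitely many roots of unity have degree at most $21$, and for general $s\in S$ none of them is an eigenvalue of $gs$ on $V/V^S$. So the Frobenius elements for which the inequality is strict lie in a nowhere dense, conjugation-stable, Zariski closed subset of $G$. Such a subset has Haar measure $0$ in the Galois image \cite[\S5.2]{SeNX}. The Chebotarev density theorem finishes the proof.
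\end{proof}

\subsection{Describing the neutral component}
We say that $(G^\circ,V)$ has \emph{type $(H,U)$ with $d$ blocks} if $G^\circ=H^d$ and $V=U^d$, with the $i$-th factor acting on the $i$-th block. The types we need are in Table \ref{table}. Its last column is explained in \S\ref{subsec.comp}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|l}
&$H$&$U$&$J(b)$\\ \hline
I&$\SO_n$ ($n\geq3$ odd); $G_2$&$\std$; dimension $7$&$d$\\
II&$\PGL_3$; $\PSp_6$; $\PGL_4$&adjoint; $\ext^2_0\std$; adjoint&$2d$; $2d$; $3d$\\
III&$\Sp_n$; $\Spin_7$&$\std^{\oplus2}$; spin&$0$\\
IV&$\SO_n$ ($n\geq4$ even)&$\std^{\oplus e}$, $e\in\{1,2\}$&$2ed\,\varepsilon(b)$\\
V&$\SL_n$ ($n\geq3$); $\GL_n$&$\std\oplus\std^\vee$&$2d\,\varepsilon(b)$ ($n$ odd), $0$ ($n$ even)\\
VI&$(\SL_3\times\SL_3)/\mu_3$&$\Hom(A_1,A_2)\oplus\Hom(A_2,A_1)$&$6\,\varepsilon(b)$\\
VII&$\SL_2^n/\mu_2$ ($n=3,4,5$)&$\bigoplus_{i\in\Z/n}A_i\otimes A_{i+1}$&$2\,\#\{i:i+1\in\langle b\rangle i\}$
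\end{tabular}
\medskip
\caption{Here $A_i$ is the standard representation of the $i$-th factor.}\label{table}
\end{table}

\begin{proposition}\label{prop.neutral}
If $K$ is a function field and $G^\circ$ is not semisimple, then $J=0$. In all other cases $(G^\circ,V)$ has one of the types in Table \ref{table}.
\end{proposition}

For number fields this is \S\ref{subsec.nf}, so let $K$ be a function field. Choose a place $v$ as at the end of \S\ref{subsec.ff}, with torus $T$ and residue field $\F_q$. For $\chi\in X^*(T)$ put $\nu(\chi)=v_p(\chi(\Frob_v))/v_p(q)$, and choose positive roots so that $\nu$ is dominant. The \emph{slopes} of a representation $W$ are the values of $\nu$ on its weights. Let $\|W\|$ be the sum of the positive slopes.

\begin{lemma}\label{lemma.slopes}
\leavevmode
\begin{enumerate}
\item[(a)] For some $h\geq1$, the nonzero slopes of $V$ are $\pm1/h$, each with multiplicity $h$. So $\|V\|=1$.
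\item[(b)] The nonzero weights of each constituent of $V$ form a single Weyl orbit. The isomorphism classes of constituents form a single $\Gamma$-orbit.
\item[(c)] If $G^\circ$ is semisimple, every nonzero $\Gamma$-stable ideal of $\fg$ has a nonzero slope, and each of its slopes times its multiplicity is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
The Frobenius eigenvalues have complex absolute value $1$ and are units outside $p$. By Kronecker's theorem, one that is not a root of unity has a conjugate of positive slope. As $T\neq1$, the surface $X_v$ has finite height $h$, which gives (a). The same remark gives the first claim of (c). The second holds because the companion of the ideal descends to $\mathcal C$, so its Newton polygon has integral vertices.

The positive slope part of $H^2_{\mathrm{cris}}(X_v)(1)$ is a simple isocrystal. Each non-cyclotomic irreducible factor $Q\in\Q[t]$ of the Frobenius polynomial has a root of positive slope, so $\ker Q(\Frob_v)$ contains this isocrystal. Hence $Q$ is unique. Identify $X^*(T)$ with the group generated by the eigenvalues. Galois conjugation then permutes the nonzero weights transitively. The positive definite form $\sum_\chi\chi^2$, summed over the weights of $V$, is invariant under this action and under the Weyl group. So all nonzero weights have the same length. In an irreducible representation, a weight as long as the highest weight is Weyl conjugate to it. This proves the first claim of (b).

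The sum of a $\Gamma$-orbit of constituents has a rational Frobenius polynomial. It has a nonzero weight because $V^{G^\circ}=0$, so it has all of them. By the first claim it contains every constituent.
\end{proof}

Fix a constituent $W$. By (b), all constituents have the same multiplicity $e$.

\begin{lemma}\label{lemma.mult}
Suppose $G^\circ$ is semisimple. Then $e\leq2$. If $W$ is not self-dual or has the weight $0$, then $e=1$.
\end{lemma}

\begin{proof}
Write $\cV$ as a sum of simple objects of $\mathcal C$. Exactly one summand $\cV_1$ has a positive slope at $v$, because the positive slope part is simple. So $\cV_1$ has multiplicity one, and the division algebra $\Delta=\End(\cV_1)$ has index $e$. The slopes of $\cV_1$ sum to zero, so $\cV_1^\vee$ also has a positive slope, and $\cV_1^\vee\cong\cV_1$. The symmetric or the alternating part of this isomorphism is nonzero, and defines an involution of $\Delta$. It is of the first kind exactly when $W$ is self-dual. Over a $p$-adic field, a division algebra with an involution has index at most $2$, and index $1$ if the involution is of the second kind.

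Suppose $0$ is a weight of $W$, with multiplicity $z$. Then some root is a weight. By Lemma \ref{lemma.slopes}(b), the nonzero weights are the short roots of one simple factor. As $\dim W\leq21$, it is one of the representations in rows I and II. The part of $\cV_{1,v}$ where $\Frob_v=1$ has slope $0$. Its Frobenius invariants over $\overline\F_p$ form a $\Delta$-module of dimension $ez$ over the centre of $\Delta$, so $e\mid z$. This gives $e=1$ except for $\PSp_6$ and $\PGL_3$, where $z=2$. In the first case $14e\leq21$. In the second, $W$ occurs once in $\fg$, whose companion lies in $\mathcal C$, so $\Delta$ has index $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.neutral}]
Let $Z$ be the connected centre of $G^\circ$. The geometric monodromy group has semisimple neutral component \cite[3.4.13]{De80}, and the quotient of $G$ by it is commutative. So $[G,Z]$ is finite and connected, and $Z$ is central in $G$. If $Z\neq1$, it acts nontrivially on every constituent by Lemma \ref{lemma.slopes}(b). Then $J(b)\leq\dim V^Z=0$.

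Now let $G^\circ$ be semisimple. If $0$ is a weight, the proof of Lemma \ref{lemma.mult} gives rows I and II. Otherwise $W$ is a tensor product of minuscule representations of simple factors. If $W$ is symplectic then $e=2$, and if $W$ is not orthogonal then $\dim W\leq10$. Since $V$ has at most three distinct slopes, $\nu$ is nontrivial on at most two tensor factors of any constituent. Put $s=1/h$.

\emph{Case 1: one tensor factor.} By the list of minuscule representations and the bound on $\dim V$, we are in row III, IV or V, or in one of the following two situations.

First, $V=W\oplus W^\vee$ with $W=\ext^2\std$ for $\SL_5$. Write $\nu=(x_1\geq\dots\geq x_5)$. Then $x_1+x_2=s=-x_4-x_5$, so $x_3=0$ and $\nu=(s,0,0,0,-s)$. Thus $h=6$, and $\fg$ has slope $1/3$ with multiplicity $1$.

Second, the weights of $V$ are the sixteen vectors $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$. This covers the spin representation of $B_4$, two different $8$-dimensional representations of $D_4$, and twice the spin representation of $B_3$ (with $x_4=0$). If $\nu=(2s,0,0,0)$, then $h=8$ and $\fg$ has slope $1/4$ with multiplicity $7$, $6$ or $5$. Otherwise $\nu=(s,s,0,0)$, $h=4$, and $\fg$ has slope $1/2$ with multiplicity $1$.

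Both situations contradict Lemma \ref{lemma.slopes}(c).

\emph{Case 2: several tensor factors, none of dimension $2$.} Then $G^\circ$ is isogenous to $\Sp_4^2$ or $\SL_3^2$. For $\Sp_4^2$ we have $V=W$, and $\nu$ is $(\frac s2,\frac s2;\frac s2,\frac s2)$, $(s,s;0,0)$ or $(s,0;0,0)$, with $h=4,8,4$. The largest slope of $\fg$ times its multiplicity is $3/2$, $3/4$ or $1/2$, which is impossible.

For $\SL_3^2$ we have $V=W\oplus W^\vee$. If $\nu$ vanishes on one factor, it is $(s,0,-s)$ on the other, with $h=6$, and again $\fg$ has slope $1/3$ with multiplicity $1$. So each tensor factor has two distinct slopes, differing by $s$. This is row VI, and
\begin{equation}\label{eq.VI}
A_1\text{ and }A_2\text{ have the same slopes }\pm(2s/3,-s/3,-s/3).
\end{equation}

\emph{Case 3: several tensor factors, at least one of dimension $2$.} For each simple factor $i$ of type $\SL_2$, let $\pm a_i$ be the slopes of its standard representation, with $a_i\geq0$. Let $\deg i$ be the number of isomorphism classes of constituents on which it acts. By Lemma \ref{lemma.slopes}(c), $\sum_{i\in O}a_i\geq1/2$ for every $\Gamma$-orbit $O$ of such factors. If $i$ acts on a constituent $W'$, then $\|W'\|\geq a_i\dim W/2$, because the slopes of the complementary tensor factor sum to zero.

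If exactly one such factor acts on $W$, this gives $1\geq\dim W/4$, whereas $\dim W\geq6$. So at least two do. At most two of the $a_i$ are nonzero on each constituent, so
\[1=\|V\|\geq\frac{e\dim W}{4}\sum_ia_i\deg i\geq\frac{e\dim W}{8}\sum_O\deg O.\]
If $\dim W=8$, then $W$ is symplectic and $e=2$, which violates this bound. So $\dim W=4$ and $e\sum_O\deg O\leq2$. If all degrees are $1$, we are in row IV with $n=4$. Otherwise $e=1$ and there is a single orbit, of degree $2$. The constituents are then the edges of a simple $2$-regular graph with at most five edges. Such a graph is a polygon, which is row VII.
\end{proof}

\subsection{Describing the component group}\label{subsec.comp}
In rows IV, V and VI, each block determines a pair of irreducible representations. In row IV these are the two halves of $\ext^{n/2}\std$, and in rows V and VI they are the two constituents of $U$. Let $\Omega$ be the set of these $2d$ representations, and let $\iota$ be the involution exchanging the members of each pair. Let $\Pi$ be the group of permutations of $\Omega$ induced by $\pi_0$. Put $\varepsilon(b)=1$ if some power of $b$ acts on $\Omega$ as $\iota$, and $\varepsilon(b)=0$ otherwise. In row VII, let $\Pi$ be the group of permutations of the set $\Z/n$ of simple factors induced by $\pi_0$.

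\begin{theorem}\label{thm.formula}
For each type, $J(b)$ is given by the last column of Table \ref{table}. In rows IV--VII the group $\Pi$ acts freely. In particular, in rows IV, V ($n$ odd) and VI, the jumping places have density
\[\frac{\#\{b\in\Pi:\iota\in\langle b\rangle\}}{\#\Pi},\qquad\text{and }\#\Pi\text{ divides }2d.\]
\end{theorem}

\begin{proof}
In rows I and II the nonzero weights are roots. Since $\theta$ preserves positivity, only the zero weights contribute. In row III the group $H$ has no outer automorphisms, so no weight contributes.

In rows IV--VI, the group generated by $\Gamma$ and $\iota$ is transitive on $\Omega$ and commutes with $\langle\Pi,\iota\rangle$. So $\langle\Pi,\iota\rangle$ acts freely. Consider a block whose $b$-orbit has length $l$. By freeness, $b^l$ acts on $\Omega$ as $1$ or as $\iota$, and the second case holds exactly when $\varepsilon(b)=1$. This condition does not depend on the block.

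In rows IV and V, $\theta^l$ is accordingly the identity or the diagram involution of $H$. In the first case no weight of the block contributes. In the second, the contributing weights are those negated by $\theta^l$. These are $\pm x_{n/2}$ in row IV, $\pm x_{(n+1)/2}$ in row V with $n$ odd, and none in row V with $n$ even.

Rows VI and VII occur only over function fields, with $d=1$. The Newton polygon of an $F$-isocrystal on a curve is constant outside a finite set. The largest slope of the representation of highest weight $\lambda$ is $\nu(\lambda)$, and $\pi_0$ acts by pullback. So if $v$ is chosen outside a finite set, then $\theta$ fixes $\nu$. In row VI, \eqref{eq.VI} now shows that $\theta$ is the identity or the exchange $A_1\leftrightarrow A_2$. The exchange acts as $\iota$ and negates exactly six weights.

In row VII, $\Gamma$ is transitive on $\Z/n$, so $\Pi$ acts freely. The orbit of $\pm x_i\pm x_{i+1}$ sums to zero exactly when the signs differ and $i,i+1$ lie in the same $b$-orbit.
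\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Apply Propositions \ref{prop.cheb} and \ref{prop.neutral} and Theorem \ref{thm.formula}. Rows I and II give (1). The ratio $\dim V/c$ is odd and at least $3$, except for $\PGL_3$, where $d\in\{1,2\}$.

In rows IV--VI there is at most one positive value $c$ of $J$, and $J(1)=0$. The value $c$ is a multiple of $2d$ and divides $\dim V$. It equals $\dim V$ only for $\GL_1$, which does not arise for function fields. If it is attained, then $\iota$ is a central involution in $\Pi$ and $\#\Pi\leq20$. Such a group has a normal subgroup $\Pi'$ of odd order and $2$-power index. Indeed, either $\#\Pi$ is a power of $2$, or $\Pi$ or $\Pi/\langle\iota\rangle$ has twice odd order. The condition $\iota\in\langle b\rangle$ depends only on the image of $b$ in $\Pi/\Pi'$. This gives (2).

In row VII, $\Pi$ is a group of symmetries of the $n$-gon acting freely on the vertices. For $n=3,5$ it consists of rotations, and $J=2n$ on the nontrivial ones. This gives (3). For $n=4$ we have $J=8$ on quarter turns, $J=4$ on reflections, and $J=0$ otherwise. If $J\neq0$, then exactly half of $\Pi$ consists of quarter turns or exactly half consists of reflections, and not both. So $(c,\delta)$ is $(8,1/2)$ or $(4,1/2)$, as allowed by (2).
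\end{proof}

\begin{rem}\label{rem.ord}
If $X$ is ordinary over a function field, we may take $h=1$. Then exactly one constituent has a positive slope, and $\pi_0$ fixes it because it fixes $\nu$. So $\Pi\subset\langle\iota\rangle$ in rows IV--VI, and case (3) cannot occur. Hence $\delta\in\{1/2,1\}$.
\end{rem}

\subsection{Examples}
Let $m\in\{7,11,8,16\}$. The group $\Theta=(\Z/m)^\times/\pm1$ is cyclic of order $d=3,5,2,4$ respectively. Consider the affine surface
\[\Sigma:\quad y^2=\beta\,\mathsf T_3(x/\beta)+su\,\mathsf T_m(z)+1,\qquad\beta^2=(1-s^2)(1-u^2).\]
Its equation involves only $\beta^2$. Let $X_{s,u}$ be the minimal smooth projective model of $\Sigma$ if $m$ is odd, and of the quotient of $\Sigma$ by $(y,z)\mapsto(-y,-z)$ if $m$ is even. This is an elliptic K3 surface over the line with coordinate $z$, respectively $z^2$. The fibre at infinity has type $II^*$ for $m=7,8$ and type $II$ for $m=11,16$. For $m$ even there is a fibre of type $I_0^*$ at $0$.

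\begin{proposition}\label{prop.examples}
Let $p\nmid6m$ be a prime generating $\Theta$.
\begin{enumerate}
\item For $m=7,11$, the surface $X_{s,s^p}$ over $\F_p(s)$ has $(\rho,c,\delta)=(10,6,\frac23)$ and $(2,10,\frac45)$.
\item For $m=7,11,8,16$, suitable specializations of $X_{s,u}$ over $\F_p(s+u,su)$ have $(c,\delta)=(6,\frac12)$, $(10,\frac12)$, $(4,\frac14)$ and $(8,\frac18)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbb V$ be the orthogonal complement of the zero section and the components of the fibres above. It has rank $4d$. It equals $H^2_c(\Sigma)$ for $m$ odd, and the part of $H^2_c(\Sigma)$ on which $z\mapsto-z$ acts by $-1$ for $m$ even.

We first work over $\mathbb C$. Let $P=\mathbb A^1\setminus\{0,\pm1\}$. The Chebyshev polynomials have nondegenerate critical points, with critical values $\pm1$, and
\[\prod(1\pm su\pm\beta)=(s^2-u^2)^2.\]
So over $P\times P$ the surface is singular only along $u=\pm s$. There it acquires nodes whose smoothing parameter vanishes to order $2$. The monodromy around these curves is a product of squares of reflections, hence trivial. Thus $\mathbb V$ is a semisimple representation of $\pi_1(P)\times\pi_1(P)$.

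Fix $u$. The substitutions
\[z=s^{-1/m}z',\qquad x=\beta^{2/3}x',\qquad(x,y)=(sx',s^{1/2}y')\]
give good reduction at $s=0$, $s=\pm1$ and $s=\infty$ respectively. So the local monodromies $g_0$, $g_{\pm1}$, $g_\infty$ act as the automorphisms of the limit surfaces that multiply $z'$, $x'$, $y'$ by primitive roots of unity of orders $m$, $3$, $2$. The quotients are affine planes, so none of these has invariants. Hence $g_\infty=-1$, $g_{\pm1}^2+g_{\pm1}+1=0$, and the eigenvalues of $g_0$ are primitive $m$-th roots of unity.

An algebra generated by two elements satisfying quadratic equations has simple modules of dimension at most $2$. Dimension $1$ is impossible here, since it would give $g_0^6=1$. In dimension $2$, the elements $g_{\pm1}$ have determinant $1$ and trace $-1$, and the representation is determined by the trace $\zeta_m^k+\zeta_m^{-k}$ of $g_0$. Call it $A_k$, for $k\in\Theta$. As $\mathbb V$ is rational and symmetric in $s$ and $u$,
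\[\mathbb V\cong\bigoplus_{k\in\Theta}A_k\boxtimes A_{ak}\qquad\text{for some }a\in\Theta\text{ with }a^2=1.\]
An irreducible subgroup of $\PGL_2$ generated by two elements of order $3$ is Zariski dense, tetrahedral or icosahedral. Here $g_0$ has projective order $7$, $11$, $4$ or $8$, so $A_k$ has monodromy group $\SL_2$. A character twisting $A_k$ into $A_{k'}$ is trivial on $g_{\pm1}$ and $g_\infty$, hence trivial. By Goursat's lemma, $\bigoplus A_k$ has monodromy group $\SL_2^d$.

By purity, $\mathbb V$ extends to a lisse sheaf on $P\times P$ over $\Z_p$. It is tame by Abhyankar's lemma, so the same description holds over $\overline\F_p$. Frobenius raises tame inertia at $0$ to the $p$-th power, so it permutes the $A_k$ by multiplication by $p^{\pm1}$.

For (2), the geometric monodromy group has neutral component $\SO_4^d$. It has no invariants and has finite centralizer in $\Or(\mathbb V)$. So $V=\mathbb V$ and $G^\circ=\SO_4^d$. The set $\Omega$ consists of two copies of $\Theta$. Frobenius and the exchange of $s$ and $u$ generate $\Pi=\Theta\times\Z/2$, and $\iota=(a,1)$. Theorem \ref{thm.formula} gives $c=2d$, with $\delta=1/2$ for $d$ odd and $\delta=1/(2d)$ for $d=2,4$. Now specialize as in \S\ref{subsec.mon}.

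For (1), $d$ is odd, so $a=1$. Pullback along $s\mapsto s^p$ raises local monodromies to the $p$-th power, and so takes $A_k$ to $A_{pk}$. Thus $V=\bigoplus A_k\otimes A_{pk}$. This is row VII with a $d$-gon, and $\Pi=\Theta$.
\end{proof}

\section{K3 Surfaces with Prescribed Monodromy}\label{sec.construct}

\subsection{Setup and strategy}
Let $p\geq5$ and let $k$ be an algebraically closed field of characteristic $p$. Write $\W$ for Witt vectors, $\sigma$ for their Frobenius, and $K_0=\W(k)[1/p]$. From now on intersection forms are multiplied by $-1$. We fix the following data.
\begin{itemize}
\item A rational quadratic space $N$ of signature $(21,1)$ whose determinant has even $p$-adic valuation, and an even self-dual $\Z[1/p]$-lattice $N'\subset N$.
\item A primitive vector $\xi\in N'$ whose norm is negative and a $p$-adic unit. Put $L=\xi^\perp$.
\item A subspace $V\subset L$ and an almost $\Q$-simple group $\bH\subset\SO(V)$ which over $\overline\Q$ has one of the semisimple types of Table \ref{table}. It acts trivially on $V^\perp$.
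\item A nilpotent element $Y_0$ and a basis $Y_1,\dots,Y_n$ of $\Lie\bH\otimes K_0$.
\end{itemize}
Give $k(t_0,\dots,t_n)$ a valuation, trivial on $k$, for which the values of the $t_j$ are positive and linearly independent over $\Q$. Let $C$ be its completed algebraic closure, with valuation ring $O_C$ and maximal ideal $\fm$. On $N_C=N\otimes\W(C)[1/p]$ consider
\[\Phi=\exp([t_0]Y_0)\,\sigma,\qquad\Psi=\exp\Bigl(p^m\sum_{j\geq1}[t_j]Y_j\Bigr)\Phi,\]
where $m$ is sufficiently large. We assume that \emph{the nonzero slopes of $\Phi$ are $\pm1/h$, each with multiplicity $h\geq1$}. Since $m$ is large, $\Psi$ has the same slopes.

We will see that the $\Q_p$-space $N^0=N_C^{\Psi=1}$ has a self-dual lattice $\Lambda$ containing $\xi$. Fix one. A \emph{symmetry} is a pair $(g,\tau)$ with the following properties. The element $g\in\Or(N')$ has finite order and fixes $\xi$. The element $\tau$ is an isometric automorphism of $C$ preserving $k$. The operator $g\otimes\tau$ commutes with $\Psi$ and preserves $\Lambda$.

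\begin{theorem}\label{thm.realize}
There is a K3 surface over a global field of characteristic $p$ with transcendental space $V\otimes\overline\Q_\ell$, such that $G^\circ=\bH_{\overline\Q_\ell}$ and $G$ contains $g|_V$ for every symmetry $(g,\tau)$.
\end{theorem}

We first realize $\Psi$ as the Frobenius of a deformation of a supersingular K3 surface over $O_C$. We then compute the endomorphisms of its Kuga--Satake variety, and finally descend along the symmetries.

\subsection{Lattices}
For self-dual $\W(C)$-lattices put $\dist(M,M')=\operatorname{length}(M/M\cap M')$, and call them \emph{neighbours} if this is $1$. We use three standard facts. The neighbours of $M$ correspond to the isotropic lines in $M/pM$. Any two self-dual lattices are joined by a chain of neighbours. The function $\dist$ is additive modulo $2$.

\begin{lemma}\label{lemma.lattice}
The space $N^0$ has a self-dual lattice $\Lambda\ni\xi$. For any such $\Lambda$, there is a self-dual lattice $M_C\subset L\otimes\W(C)[1/p]$ which is stable under all symmetries and is a neighbour of $\Psi M_C$.
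\end{lemma}

\begin{proof}
Consider a quadratic space over $\Q_p$ whose determinant has even valuation. Either it has a self-dual lattice, or it is the sum of such a space and $p$ times the norm form of $\Q_{p^2}$. For self-dual $\W(C)$-lattices $M$, the number $\dist(M,\sigma M)$ is even in the first case and odd in the second. There is no even unimodular lattice of signature $(21,1)$, so $L\otimes\Q_p$ is in the second case. Exponentials are squares, so $\dist(M,\Psi M)$ is also odd on $L$.

Let $N^\pm$ be the parts of slope $\pm1/h$. The lattices $M^+\subset N^+$ with $\Psi M^+\subset M^+$ form a single chain, in which $\Psi$ has colength $1$. Choose one, and let $M^-\subset N^-$ be its dual. Then $M^+\oplus M^-$ is a neighbour of its image under $\Psi$. By parity, $N^0\cap\xi^\perp$ is in the first case, so $\Lambda$ exists. Put
\[M_C=M^+\oplus M^-\oplus\bigl((\Lambda\cap\xi^\perp)\otimes\W(C)\bigr).\]
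A symmetry preserves some lattice of $N_C$, since $g$ has finite order. It therefore preserves volumes in $N^+$, and fixes each member of the chain.
\end{proof}

Put $R=\W(O_C)$, $I=\bigcup_{\varpi\in\fm}\W(\varpi O_C)$ and $R'=\W(k)\oplus I$. Then $R'$ is a $\sigma$-stable local ring, $R'/p=O_C$, and $R'[1/p]\cap\W(C)=R'$. A bar denotes reduction modulo $I[1/p]$. Note that $\overline\Psi=\sigma$. Let $M=M_C\cap(L\otimes R'[1/p])$ and $M_0=\overline M$.

\begin{lemma}\label{lemma.extend}
The lattice $M_0\subset L\otimes K_0$ is self-dual and is a neighbour of $\sigma M_0$. There is an isometry $(M,\Psi)\cong(M_0\otimes R',\beta\sigma)$ reducing to the identity, with $\beta\in\SO(M_0)(R')$ and $\overline\beta=1$.
\end{lemma}

\begin{proof}
Let $M_*$ be a self-dual lattice in $L\otimes K_0$. The quadric of isotropic lines is projective, so its $C$-points are $O_C$-points. Hence $\SO(M_*)(R')$ is transitive on the neighbours of $M_*\otimes\W(C)$. By induction along a chain of neighbours, $M=\gamma(M_*\otimes R')$ for some $\gamma\in\SO(L)(R'[1/p])$. After changing $M_*$, we may assume $\overline\gamma=1$ and $M_*=M_0$.

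Put $\Psi'=\gamma^{-1}\Psi\gamma$. By the same transitivity, $\Psi'(M_0\otimes R')=\beta_1(M_1\otimes R')$, where $M_1$ is a neighbour of $M_0$, $\beta_1\in\SO(M_0)(R')$ and $\overline\beta_1=1$. Reduction gives $M_1=\sigma M_0$. Therefore $\Psi'=\beta_1\sigma\beta_2$ with $\beta_2\in\SO(M_0)(R')$ and $\overline\beta_2=1$. Take $\beta=\beta_2\beta_1$.
\end{proof}

\subsection{Deformations}
The lattice $\W(k)\xi\oplus M_0$ with Frobenius $p\sigma$ is a supersingular K3 crystal of rank $22$. Its intersection with $N'$ is a supersingular K3 lattice \cite[\S3]{Og79}. Ogus's period map is surjective \cite{Og83}. So these are the crystalline cohomology and the N\'eron--Severi lattice of a K3 surface $X_0$ over $k$. Changing the marking by reflections and a sign, we may assume that $\xi$ is nef.

The Kuga--Satake period map identifies the deformation space of $(X_0,\xi)$ with a formal neighbourhood in a smooth GSpin Shimura variety, compatibly with cohomology \cite[\S5]{MP}. Let $\mathcal P\subset\SO(M_0)$ lift the stabilizer of the Hodge filtration, and let $u:\mathbb G_a^{19}\to\SO(M_0)$ parametrize an opposite unipotent radical. By Faltings's description \cite[\S1.5]{Ki}, the universal primitive crystal is $M_0\otimes\W(k)[[x_1,\dots,x_{19}]]$ with Frobenius $u(x)\sigma$, where $\sigma(x_i)=x_i^p$. So the deformation over $O_C$ with parameter $x\in\fm^{19}$ has Frobenius $u([x])\sigma$.

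The next proof adapts the adjoint nilpotence argument of B\"ultel and Pappas \cite[\S3.5]{BP}.

\begin{lemma}\label{lemma.normal}
There are unique $x\in\fm^{19}$ and $\kappa\in\SO(M_0)(R')$ with $\overline\kappa=1$ and $\kappa^{-1}\beta\sigma\kappa=u([x])\sigma$.
\end{lemma}

\begin{proof}
Choose a principal ideal $\fa\subset\fm$ with $\beta\equiv1\bmod\W(\fa)$. Let $\cK_i$ be the group of $\kappa\in\SO(M_0)(R)$ that are trivial modulo $\W(\fa^i)$ and lie in $\mathcal P$ modulo $p$. Put $\phi(\kappa)=\sigma\kappa\sigma^{-1}$, and let $\mathsf V$ be the Verschiebung. On the coordinates of the big cell, $\phi$ acts by $\mathsf V^{-1}$, $\sigma$ and $p\sigma$, followed by a constant automorphism. So for $\kappa\in\cK_i$, the element $\phi(\kappa)$ is integral and trivial modulo $\W(\fa^i)$. For $x\in\fa^{\oplus19}$ we can then write uniquely
\[u([x])\phi(\kappa)=\kappa'u([x']),\qquad\kappa'\in\cK_i,\quad x'\equiv x\bmod\fa^i.\]

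Modulo $\W(\fa^{i+1})$, identify $\kappa$ with an element of $\mathfrak{so}(M_0)\otimes\W(\fa^i/\fa^{i+1})$. There $\phi$ kills $\Lie\mathcal P\otimes[a]$ and sends $Z\otimes\mathsf V^{j+1}[a]$ to $\psi(Z)\otimes\mathsf V^j[a]$, where $\psi$ is the reduction of $p\operatorname{Ad}(\sigma)$ modulo $p$. Moreover $\kappa'$ is obtained from $\phi(\kappa)$ by projecting the zeroth Witt component to $\Lie\mathcal P$. The operator $p\operatorname{Ad}(\sigma)$ has slope $1$, so $\psi^r=0$ for some $r$. Thus $r$ iterations of $\kappa\mapsto\kappa'$ carry $\cK_i$ into $\cK_{i+1}$, whatever the values of $x$.

Write $\beta=\kappa_0u([x_0])$ with $\kappa_0\in\cK_1$, and iterate. Conjugating $\kappa_ju([x_j])\sigma$ by $\kappa_j$ gives $\kappa_{j+1}u([x_{j+1}])\sigma$. The product of the $\kappa_j$ converges in $R=\varprojlim\W(O_C/\fa^i)$, and this proves existence. Two solutions differ by an element $\kappa$ with $u([x])\phi(\kappa)=\kappa u([x'])$. After enlarging $\fa$, it lies in $\cK_1$ and satisfies $\kappa'=\kappa$. So $\kappa=1$.
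\end{proof}

We obtain a deformation $\cX/O_C$ of $(X_0,\xi)$ whose primitive crystal over $R$ is $(M\otimes R,\Psi)$. Let $\cA$ be its Kuga--Satake abelian scheme. Write $\End'$ for the rational endomorphisms that commute with the Clifford action. In each cohomology theory, the commutant of the Clifford action is the Clifford algebra of the primitive cohomology, which we identify with the exterior algebra. Classes in $L$ are special endomorphisms of $\cA_k$ \cite[\S5]{MP}. Comparing dimensions gives $\End'(\cA_k)=\ext L$.

\subsection{Endomorphisms}

\begin{proposition}\label{prop.end}
Specialization identifies $\End'(\cA_C)$ with $(\ext L)^{\bH}$.
\end{proposition}

\begin{proof}
An $\bH$-invariant $\omega\in\ext L$ is fixed by $\Psi$. By Dieudonn\'e theory over the perfect valuation ring $O_C$ \cite{Ber}, a multiple of $\omega$ defines an endomorphism of $\cA[p^\infty]$. Choose a nonzero $\varpi\in\fm$ dividing all $x_i$ and $t_j$. Modulo $\varpi$ the group $\cA[p^\infty]$ is constant and isoclinic. Up to isogeny and a power of $p$, its endomorphisms are then invariant under pullback by a power of Frobenius, so they are constant. Thus our endomorphism is the given one modulo $\varpi$. By Serre--Tate theory it lifts to $\cA$ modulo every power of $\varpi$, and hence over $O_C$.

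Conversely, suppose $\omega\in\ext L$ comes from $\cA_C$. It extends over $O_C$, and gives a $\Psi$-invariant $\tilde\omega\in\ext L\otimes R[1/p]$ congruent to $\omega$ modulo $\W(\fm)[1/p]$. The difference $a=\tilde\omega-\omega$ satisfies $a-\sigma a\in[\varpi]R[1/p]$. As $\W(\fm)^\sigma=0$, we get $a=\sum_{j\geq0}\sigma^j(a-\sigma a)\in[\varpi]R[1/p]$. Therefore
\[\tilde\omega\equiv\Psi^i\omega\pmod{[\varpi]^{p^i}R[1/p]}\qquad\text{for all }i.\]
Replace $[t_j]$ by a formal variable $T_j$ in $\Psi$, with $\sigma T_j=T_j^p$. Then $\Psi^i\omega$ converges to an invariant series $\hat\omega\in\ext L\otimes K_0[[T_0,\dots,T_n]]$. Monomials in the $t_j$ have distinct valuations, so those that are nonzero in $O_C/\varpi^{p^i}$ are linearly independent over $k$. Also $R/[\varpi]^{p^i}$ has no $p$-torsion. So the denominator of $\tilde\omega$ bounds the denominators of all coefficients of $\hat\omega$.

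Let $H_1\subset\bH_{\Q_p}$ be the product of the simple factors on which the Newton cocharacter of $\Phi$ is nontrivial. Let $P$ be the complement of the $H_1$-invariants in $\ext L\otimes\Q_p$. Project $\hat\omega$ to $P$ and substitute $T_0=[t_0]$. This gives a series $\sum c_\alpha T^\alpha$ in $T_1,\dots,T_n$ with bounded coefficients in $P\otimes\W(C)[1/p]$. Writing $\exp(p^m\sum T_jY_j)=\sum g_\alpha T^\alpha$, we have
\[c_\alpha=\sum_{\alpha'+p\alpha''=\alpha}g_{\alpha'}\Phi(c_{\alpha''}).\]
We claim that all $c_\alpha$ vanish. Choose a norm for which the slope decomposition of $\Phi$ is orthogonal and $\Phi$ multiplies norms by $p^{-\lambda}$ in slope $\lambda$. Put $B=\sup|c_\alpha|$ and $\epsilon=p^{-m}$. The implied constants below do not depend on $m$ or $\omega$.

For $\alpha\neq0$ we have $c_\alpha=\Phi(c_{\alpha/p})+O(\epsilon B)$, where $c_{\alpha/p}=0$ if $p\nmid\alpha$. Induction on the power of $p$ dividing $\alpha$ gives $c_\alpha^{\geq0}=O(\epsilon B)$. In negative slopes $\Phi^{-1}$ is a strict contraction, so iterating $c_\alpha^{<0}=\Phi^{-1}(c_{p\alpha}^{<0})+O(\epsilon B)$ gives $c_\alpha^{<0}=O(\epsilon B)$. Hence $B=|c_0|$ for large $m$.

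Let $e_j$ be the $j$-th unit vector. For $\alpha=p^ie_j$ with $i\geq1$, the error term above involves only $g_{\alpha'}$ of degree at least $p$, so it is $O(\epsilon^2B)$. The same iteration gives $c_{e_j}^{<0}=O(\epsilon^2B)$. But $c_{e_j}=p^mY_jc_0$, and $c_0$ has slope $0$ because it is fixed by $\Phi$. So $Y_j^{<0}c_0=O(\epsilon B)$ for all $j$.

The $Y_j^{<0}$ span the negative slope part of $\Lie H_1$. In a nontrivial irreducible representation of $H_1$, the vectors killed by this subalgebra are those of lowest slope, and that slope is negative. So $c\mapsto(Y_j^{<0}c)_j$ is injective on the slope $0$ part of $P$. It follows that $B=O(\epsilon B)$, and so $B=0$ for large $m$.

Thus $\omega$ is fixed by $H_1\neq1$. Its stabilizer is defined over $\Q$, and therefore contains $\bH$.
\end{proof}

\begin{lemma}\label{lemma.forms}
For each semisimple type in Table \ref{table}, $H^d$ is the neutral component of the subgroup of $\Or(V)$ that fixes $(\ext V)^{H^d}$ pointwise.
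\end{lemma}

\begin{proof}
This subgroup fixes the volume form of every subrepresentation, so it preserves every subrepresentation and acts on it with determinant $1$. This reduces us to $d=1$ and settles the types $\SO_n$, $\Sp_n$ and $\SL_n$. For $G_2$, $\Spin_7$ and $\PGL_n$, use the associative $3$-form, the Cayley $4$-form and the Cartan $3$-form.

For $\PSp_6\subset\SO_{14}$ and $\SL_3^2/\mu_3\subset\SL_9$, the quotient of the Lie algebras is irreducible. So it suffices to give one invariant that the larger group does not fix. In the first case take the $5$-form spanning $H^5$ of the symmetric space $\mathrm{SU}(6)/\Sp(3)$. In the second, $\ext^2W$ is reducible, and we take a projector in $\ext^2W\otimes\ext^2W^\vee\subset\ext^4V$. In row VII, an invariant $4$-form identifies the copies of $\mathfrak{sl}(A_i)$ in $\ext^2(A_{i-1}\otimes A_i)$ and $\ext^2(A_i\otimes A_{i+1})$.
\end{proof}

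\subsection{Descent}
We recall elementary modifications \cite{BR,Art}. Let $\mathsf E\subset X_0$ be a smooth rational curve orthogonal to $\xi$. Contracting it presents the deformation space over $\W(k)$ as a double cover of the deformation space of the nodal surface. The covering involution preserves the isomorphism classes of the geometric fibres. It acts on the cohomology of the family away from the divisor where $\mathsf E$ deforms. That divisor has generic point of characteristic $0$, where the action extends and equals the reflection in $\mathsf E$. By normality, the action extends to the $\ell$-adic and crystalline cohomology of the whole family, and specializes to this reflection.

\begin{proof}[Proof of Theorem \ref{thm.realize}]
Let $(g,\tau)$ be a symmetry. The operator $g\otimes\tau$ preserves $M$, hence $M_0$, and so $g$ preserves $\NS(X_0)$. There is a product $w$ of reflections in smooth rational curves orthogonal to $\xi$ such that $wg$ preserves the ample cone. By Ogus's Torelli theorem \cite{Og83}, $wg$ is induced by a $\tau$-semilinear automorphism of $X_0$.

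Transport $\cX$ by $\tau$ and this automorphism, and apply the modifications corresponding to $w^{-1}$. We get a deformation $\cX'$ of $(X_0,\xi)$, together with a $\tau$-semilinear isomorphism from the crystal of $\cX$ to that of $\cX'$ which specializes to $g\otimes\tau$. Composing it with the inverse of $g\otimes\tau$ on $M$, and using the uniqueness in Lemma \ref{lemma.normal}, we find $\cX'=\cX$. So $(\cX_C,\xi)$ has a $\tau$-semilinear automorphism. Its action on $\ell$-adic cohomology agrees with $g$ up to reflections in algebraic classes.

Map $\cX_C$ to projective space by the generic basis of $H^0(3\xi)$, over the function field of the variety of bases. The semilinear automorphisms above act on this field and fix the Hilbert point of the image. The residue field $K_1$ of that Hilbert point is finitely generated. After a finite purely inseparable extension of $K_1$, the K3 surface descends to $K_1$. By construction, the Galois image on the transcendental part contains the action of every $g$.

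Zarhin's theorem on endomorphisms of abelian varieties over finitely generated fields \cite{Za76}, together with Proposition \ref{prop.end}, shows that $G^\circ$ and $\bH$ have the same invariants in $\ext L\otimes\overline\Q_\ell$. In degree $1$, this says that the transcendental space is $V\otimes\overline\Q_\ell$. By Lemma \ref{lemma.forms}, $G^\circ\subset\bH$. The centre of $\fg$ lies in $(\ext^2L)^{\bH}\cap\Lie\bH=0$, so $G^\circ$ is semisimple. Specialize to a global field as in \S\ref{subsec.mon}. Then $G^\circ$ has one of the types in Table \ref{table}, by the proof of Proposition \ref{prop.neutral}. Lemma \ref{lemma.forms}, applied now to $G^\circ$, gives $G^\circ=\bH$.
\end{proof}

\section{Realizing the Densities}\label{sec.sharp}

Let $D$ be the rational quaternion algebra ramified at $p$ and $\infty$, with its norm form, and let $D^0$ be its trace zero part. Let $\mathbb U$ be the even hyperbolic plane.

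\subsection{Jumps of density one}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(1)]
Take $N=\mathbb U_\Q\perp D^5$, with $\xi$ of norm $-2$ in $\mathbb U$. Then $L\cong D^5\perp\langle1\rangle$ as a quadratic form. By Hasse--Minkowski, $D^0\perp D\cong\langle1\rangle^7$ and $L\cong D^0\otimes\langle1\rangle^7$, and $L$ contains every positive definite space of dimension at most $18$.

We realize the types $\SO_n$ ($n$ odd) and $\PGL_3$ with $d$ blocks, whenever $d\dim U\leq21$. For $\SO_n$, let $U$ be a positive definite space of dimension $n$ containing $D^0$, and let $H=\SO(U)$. For $\PGL_3$, take a division algebra of degree $3$ over an imaginary quadratic field in which $p$ splits, with invariants $\pm1/3$ above $p$ and $0$ elsewhere. It has a positive involution of the second kind. Let $H$ be the adjoint unitary group, and let $U=\Lie H$.

We can choose $U$ and a positive definite space $q$ of dimension $d$ so that $V=U\otimes q$ embeds in $L$. This is automatic if $\dim V\leq18$. For $d=1$, take $D^0\subset U\subset L$. For $(n,d)=(3,7),(7,3),(5,4)$, take $q=\langle1\rangle^7,D^0,D$ respectively, with $U=D^0\perp D$ in the second case. In the third case $U\otimes D\cong D^5$. By Hilbert irreducibility with weak approximation, some self-adjoint operator on $q$ generates a field $F$ of degree $d$ in which $p$ splits completely. Put $\bH=\Res_{F/\Q}H_F$.

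One factor of $\bH_{\Q_p}$ receives a map from the norm one group of a division algebra of invariant $1/r$, where $r=2$ for $\SO_n$ and $r=3$ for $\PGL_3$. Over $K_0$ this group is $\SL_r$. Its Frobenius is conjugation by the semilinear map $e_1\mapsto e_2\mapsto\dots\mapsto e_r\mapsto pe_1$. Let $Y_0$ be the elementary matrix sending $e_2$ to $e_1$. The composite of this semilinear map with $1+[t_0]Y_0$ has determinant of valuation $1$, and stable rank $1$ modulo $p$. So its slopes are $0$ once and $1/(r-1)$ with multiplicity $r-1$. The nonzero slopes of the adjoint representation are then $\pm1/(r-1)$, each with multiplicity $r-1$. The complement of the adjoint representation in $V$ is trivial. Theorem \ref{thm.realize} applies with $h=r-1$, and Theorem \ref{thm.formula} gives the jumps.
\end{proof}

\subsection{Jumps of density less than one}
We now realize $G^\circ=\SO_4^d$ with $\Pi=\Gal(E/\Q)$, for the following totally real fields $E$ of degree $2d$. Here $E_j$ is the subfield of $\Q(\zeta_{17})$ of degree $j$.
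\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|l|c|l}
&p&E&\Pi&\lambda&(c,\delta)\\ \hline
\text{(A)}&17&E_2,\ E_4,\ E_8&\text{cyclic}&1&(2,\frac12),\ (4,\frac34),\ (8,\frac78)\\
\text{(B)}&17&E_4(\sqrt{41})&\Z/4\times\Z/2&41+4\sqrt{41}&(8,\frac58)\\
\text{(C)}&11&\text{see below}&\text{dihedral of order }8&2+\sqrt2&(8,\frac38)
\end{array}
\]
In (C), $E$ is the cyclic quartic extension of $\Q(\sqrt2)$ inside the ring class field of conductor $33$. Indeed, $3$ and $11$ are inert in $\Q(\sqrt2)$, and the ring class group is $(\Z/4\times\Z/12)/\langle1+\sqrt2\rangle$. The unit $1+\sqrt2$ has norm $-1$, so it is a nonsquare in both factors. Hence the $2$-part of the group is $\Z/4$, and $E/\Q(\sqrt2)$ is totally ramified at $3$ and $11$ and unramified elsewhere.

In each case $E_p=E\otimes\Q_p$ is a tamely ramified field. Its residue degree is $f=1$ in (A) and $f=2$ in (B) and (C). Let $\gamma$ generate the inertia group, of order $r$. Let $\iota=\gamma^{r/2}$ and $F=E^\iota$, and let $\fd$ be the different of $F$. If $f=2$, let $\varphi\in\Pi$ be a Frobenius element of order $2$. The element $\lambda\in F$ is totally positive, and $\Q(\sqrt\lambda)$ is cyclic over $\Q$. Away from $p$, and from $3$ in case (C), the extension $E/F$ is unramified and the ideal $\lambda\fd$ is a square.

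Let $E^-$ be the $(-1)$-eigenspace of $\iota$, and put
\[V=\sqrt\lambda\cdot\{u\in D\otimes E:\iota(\bar u)=u\}=\sqrt\lambda\,(F\oplus D^0\otimes E^-),\]
with the positive definite quadratic form $\Tr_{F/\Q}\circ\Nrd$. As a quadratic space over $F$, it has rank $4$ and discriminant field $E$. The norm one group of $D\otimes E$ acts by $u\mapsto xu\,\iota(\bar x)$. Let $\bH$ be its image. It is almost $\Q$-simple, of type $\SO_4$ with $d$ blocks. The group $\Gal(E(\sqrt\lambda)/\Q)$ acts on $V$ by isometries normalizing $\bH$, and $\Pi$ permutes the $2d$ simple factors simply transitively.

\begin{lemma}\label{lemma.Y}
One can choose $k$ and $Y_0,\dots,Y_n$ so that the slope condition holds with $h=d$, and so that for $\gamma$ and $\varphi$ there are automorphisms $\tau_\gamma$ and $\tau_\varphi$ of $C$ with the following property. For any lifts to $E(\sqrt\lambda)$, the operators $\gamma\otimes\tau_\gamma$ and $\varphi\otimes\tau_\varphi$ commute with $\Psi$.
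\end{lemma}

\begin{proof}
Let $k=\overline{\F_p(z)}$. Choose a uniformizer $\pi$ of $E_p$ with $\pi^r\in\Q_p$, fixed by $\varphi$ if $f=2$. Then $\gamma\pi=\zeta\pi$ for a primitive $r$-th root of unity $\zeta$. Write $D\otimes\Q_p$ with anticommuting generators $i,j$, where $i^2=a$ is a nonsquare unit and $j^2=\pi^r$. Let $\breve E$ be the factor $E_p\otimes_{\Q_{p^f}}K_0$ of $E\otimes K_0$. The elements $\mathbf i=i/\sqrt a$ and $\mathbf j=j/\pi^{r/2}$ of $D\otimes\breve E$ have square $1$, and generate a matrix algebra over the integers of $\breve E$. Put
\[Y_0=\pi^{-1}\Bigl(\mathbf i+\frac{[z]-[z]^{-1}}2\,\mathbf j+\frac{[z]+[z]^{-1}}2\,\mathbf{ij}\Bigr)\]
in this factor, and $0$ in the other factor if $f=2$. Then $Y_0^2=0$.

Modulo $\pi$, the successive $\sigma^f$-conjugates of $\pi Y_0$ are nonzero nilpotent matrices with distinct kernels, because $z$ is transcendental. So the product of $l$ successive conjugates of $1+[t_0]Y_0$ has a pole of order exactly $l$. Hence $\Phi$ has slopes $\pm1/(rf)=\pm1/(2d)$ on the standard representation of each simple factor. Its nonzero slopes on $V$ are $\pm1/d$, each with multiplicity $d$.

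For $j\geq1$, choose the $Y_j\in\Lie\bH\otimes\Q_{p^f}$ to be eigenvectors of $\gamma$, with eigenvalues $\zeta_j$. If $f=2$, the eigenspaces are stable under $\varphi\otimes\sigma$, and by Hilbert's Theorem 90 we may take the $Y_j$ fixed by it. Let $\tau_\gamma$ be trivial on $\overline\F_p$, with
\[z\mapsto-z,\qquad t_0\mapsto\zeta t_0,\qquad t_j\mapsto\zeta_j^{-1}t_j.\]
Let $\tau_\varphi$ be the $p$-th power map on $\overline\F_p$, with
\[z\mapsto z^{-1},\qquad t_0\mapsto-t_0,\qquad t_j\mapsto t_j.\]
Extend both to $C$. The first operator negates $\mathbf j$ and fixes $\mathbf i$, and the second negates $\mathbf i$ and fixes $\mathbf j$. So both fix every $[t_j]Y_j$, including $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(2)]
Theorem \ref{thm.main} allows only the fifteen listed pairs. For existence we first construct the lattices $N'$ and $\Lambda$ in cases (A)--(C).

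\emph{Lattices in $V$ away from $p$.} Let $O_D$ be a maximal order. At a prime where $D$ is split and $E/F$ is unramified, the module $\{u\in O_D\otimes O_E:\iota(\bar u)=u\}$ is self-dual over $O_F$ for $\Nrd$. Multiply it by $\{x\in\sqrt\lambda F:x^2\in\fd^{-1}\}$. Since $\lambda\fd$ is a square, we get a Galois-stable even self-dual lattice in $V$ at every prime other than $p$, and other than $3$ in case (C).

At $3$ in case (C), the valuation of $\fd$ is odd, and so is that of the square of any nonzero element of $\sqrt\lambda E^-$. So $D^0\otimes\sqrt\lambda E^-$ has a Galois-stable self-dual lattice. The lattice $\sqrt\lambda O_F$ has discriminant group a line over $\F_9$. Lifts of $\gamma$ act on this group by $\pm1$. Lifts of $\varphi$ act with square $-1$, because $\Q(\sqrt\lambda)$ is cyclic quartic.

\emph{A lattice at $p$.} The $\Psi$-invariants $V^0$ of $V\otimes\W(C)[1/p]$ form a quadratic plane over $F_p$. The parts of nonzero slope are $\Psi$-stable isotropic lines, and $\bH$ has determinant $1$ over $F$. So $V^0$ has discriminant field $E_p$, which is ramified over $F_p$. Hence $V^0$ is anisotropic, and the vectors with norm in $\fd^{-1}$ form a lattice $\Lambda^0$ stable under the operators of Lemma \ref{lemma.Y}.

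The discriminant group of $\Lambda^0$ is a line over $\F_{p^f}$, with quadratic form $\Tr_{\F_{p^f}/\F_p}(ax^2)$ for some $a$. The operator $\gamma\otimes\tau_\gamma$ acts on it linearly, so by $\pm1$. If $f=2$, the operator $\varphi\otimes\tau_\varphi$ acts semilinearly. If moreover the form has nonsquare determinant, then $a$ is a square, and we may take $a=1$. The operator is then $\pm$ the Frobenius of $\F_{p^2}$, which is a reflection.

\emph{The complement.} We choose an even lattice $\Xi$ of signature $(21-4d,1)$, a vector $\xi\in\Xi$, and an isometry $\varrho$ of finite order fixing $\xi$.
\begin{enumerate}
\item[(A)] Let $\Xi$ be the sum of $\mathbb U$ and a positive definite even lattice of rank $20-4d$ and determinant $17$. Such lattices exist in every positive rank divisible by $4$. Let $\xi\in\mathbb U$ have norm $-2$, and let $\varrho=1$.
\item[(B)] Let $\Xi=\mathbb U\perp O_D$, where $O_D$ contains $\sqrt{-17}$. Take $\xi$ as in (A), and let $\varrho$ be conjugation by $\sqrt{-17}$ on $O_D$. The discriminant form is an anisotropic plane over $\F_{17}$, so it has nonsquare determinant. The isometry $\varrho$ acts on it as a reflection.
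\item[(C)] Let $\Xi$ be the sum of $\Z^4$, with circulant Gram matrix of first row $(4,-3,1,-3)$, and the lattice $\left(\begin{smallmatrix}2&1\\1&6\end{smallmatrix}\right)$. Let $\varrho$ be the cyclic shift of $\Z^4$, and let $\xi=(1,1,1,1)$, of norm $-4$. The circulant has eigenvalues $-1,11,3,3$. The $3$-part of the discriminant group is a plane on which $\varrho^2=-1$. The $11$-part is a plane of determinant $8$, a nonsquare modulo $11$, on which $\varrho$ is a reflection.
\end{enumerate}

\emph{Gluing.} Put $N=V\perp\Xi_\Q$. In case (C), both discriminant planes at $3$ have an isometry of order $4$, so both are anisotropic. Glue them by any anti-isometry. In all cases we obtain an even self-dual $\Z[1/p]$-lattice $N'$.

The lattices $\Lambda^0$ and $\Xi\otimes\Z_p$ both have discriminant groups of order $p^f$. So $\det N$ has even valuation at $p$, and Lemma \ref{lemma.lattice} applies. It shows that the sum of the two discriminant forms is hyperbolic, so they are anti-isometric. For $f=2$, both therefore have nonsquare determinant. In such a plane, every orthogonal pair of anisotropic lines consists of one line of each square class. So we can choose an anti-isometry under which $\varphi\otimes\tau_\varphi$ corresponds to $\pm\varrho$. Let $\Lambda$ be the resulting self-dual lattice.

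Choose lifts of $\gamma$ and $\varphi$, and multiply them by signs on $V$ so that they act on the discriminant group of $\Lambda^0$ as $1$ and $\varrho$. Extend them to $\Xi$ by $1$ and $\varrho$. In case (C), multiply by $\varrho^2$ on $\Xi$ if necessary to match the action at $3$. This does not change the action at $11$. The resulting pairs are symmetries.

By Theorem \ref{thm.realize}, there is a K3 surface with $G^\circ=\SO_4^d$ whose permutation group contains $\Gal(E/\Q)$. That group acts freely, so it equals $\Gal(E/\Q)$. Theorem \ref{thm.formula} gives the five pairs listed in (A)--(C). Proposition \ref{prop.examples} gives six more. Finally, a finite extension of the base field replaces $\Pi$ by any subgroup. The subgroup $\langle\iota\rangle$ in case (A) with $d=2$ gives $(4,\frac12)$. The subgroups $\langle\iota\rangle$, $\Z/4$ and $(\Z/2)^2$ in case (B) give $(8,\frac12)$, $(8,\frac34)$ and $(8,\frac14)$.
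\end{proof}

\subsection{Further questions}
Theorem \ref{thm.sharp}(2) realizes each pair in some characteristic. We have not determined which pairs occur in a fixed characteristic, nor all the values of $\rho$ that can accompany a given pair. Over number fields, Theorem \ref{thm.main} shows that $16\delta$ is an integer, and we have not determined which values are attained.

\end{document}
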